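\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[margin=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RHf}{R\mathcal{H}om_f}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Quot}{Quot}

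\title{The Voisin Map via the Intersection of Universal Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $Y$ be a smooth cubic fourfold containing no plane. H.~Chen showed that blowing up the reduced locus of incident lines resolves the Voisin map $F(Y)\times F(Y)\dashrightarrow Z(Y)$, and that for very general $Y$ the blowup is a relative Quot scheme over $Z(Y)$. We give a short proof of both statements. The ideal of the incident locus is obtained by pushing forward the ideal of the intersection of two universal lines, and stability is controlled by one integer-valued degree. The proof does not require $Y$ to be very general.
\end{abstract}

\section{Introduction}

A smooth complex cubic fourfold $Y$ containing no plane gives rise to two hyperk\"ahler varieties: the fourfold $F(Y)$ of lines, and the eightfold $Z(Y)$ built from twisted cubics \cite{LLSS}. Let $\sigma$ be a stability condition of \cite{BLMS} on the Kuznetsov component $Ku(Y)$, with heart $\cA$. By \cite{LLMS,LPZ}, both varieties are moduli spaces of $\sigma$-stable objects. In the notation of Section~\ref{sec:review},
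\[
F(Y)\cong M_\sigma(\lambda_1)\cong M_\sigma(\lambda_1+\lambda_2),\qquad Z(Y)\cong M_\sigma(2\lambda_1+\lambda_2).
\]

A general pair of lines $(L,L')$ spans a $\PP^3$ that meets $Y$ in a smooth cubic surface, with hyperplane class $H$. Voisin's map $v\colon F(Y)\times F(Y)\dashrightarrow Z(Y)$ sends the pair to the point defined by the twisted cubics in $|H+L-L'|$ \cite[Proposition 4.8]{Voi}. Muratore \cite{Mur} showed that its indeterminacy locus is
\[
\Gamma=\{(L,L'): L\cap L'\neq\emptyset\}.
\]
Chen \cite{Chen} interpreted $v$ as forming an extension in $Ku(Y)$ and proved the theorem below, with part (b) restricted to very general $Y$. The last remark of that paper suggests that the restriction may be unnecessary. This note gives a simpler proof, which also removes it.

\begin{thm}[see Theorem~\ref{thm:main}]\label{thm:intro}
Let $Y$ be a smooth cubic fourfold containing no plane. Give $\Gamma$ its reduced structure, and let $b\colon B\to F(Y)\times F(Y)$ be the blowup along $\Gamma$.
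\begin{enumerate}[(a).]
\item The rational map $v\circ b$ is a morphism $q$:
\[
\begin{tikzcd}[column sep=small]
 & B \arrow[ld,"b"'] \arrow[rd,"q"] & \\
M_\sigma(\lambda_1)\times M_\sigma(\lambda_1+\lambda_2) \arrow[rr,dashed,"v"] & & M_\sigma(2\lambda_1+\lambda_2).
\end{tikzcd}
\]
\item The morphism $q$ makes $B$ the relative Quot scheme of quotients in $\cA$ of class $\lambda_1+\lambda_2$.
\end{enumerate}
\end{thm}

The proof rests on two observations. First, the relative Ext complex of the two universal families is the direct image of the ideal sheaf of $W=\{(L,L',y):y\in L\cap L'\}$. A dimension count shows that $W$ is reduced, so this direct image is the reduced ideal $I_\Gamma$. The tautological quotient of $b^*I_\Gamma$ is then a global extension class on $B\times Y$, which yields both $q$ and the universal quotient. This replaces the determinantal resolution, the theory of locally defined families of extensions, the sheaves of t-structures and the elementary modification used in \cite{Chen}.

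Second, pairing with $\lambda_2$ is an integer-valued degree that detects stability in class $2\lambda_1+\lambda_2$. Its values on the two ends of the extension are $-1$ and $1$. This gives the stability statements in a few lines, without Mukai's lemma and without any assumption on the rank of the Mukai lattice.

\subsection*{Relation to earlier work}
The approach through extensions and Quot schemes is that of \cite{Chen}, where it is credited to Bayer and Bertram. The statements of Lemmas~\ref{lem:triangle} and~\ref{lem:dual} and of Propositions~\ref{prop:ideal} and~\ref{prop:rep} also appear there in some form; all are proved here, and no result of \cite{Chen} is assumed. We know of no other proof of the theorem. It is used in \cite{Jia}, while \cite{Gio} studies the branch divisor of $v$ by means of a graph closure.

Several of our tools are borrowed. The scheme $W$ is used in \cite{Mur}, following Shen, to find the dimension of $\Gamma$. The proof of Lemma~\ref{lem:dual} is the argument of \cite[\S4]{KM} carried out in a family. Identifying a projectivized ideal with a blowup by counting dimensions is familiar from nested Hilbert schemes \cite{ES}. Lemma~\ref{lem:stab} is an instance of the standard minimal degree argument; compare \cite{Yos} for sheaves and \cite[\S2]{LLPZ} for Bridgeland stability.

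\section{Review on lines, Kuznetsov components and stability conditions}\label{sec:review}

Throughout, $Y\subset\PP^5$ is as in Theorem~\ref{thm:intro}. Schemes are of finite type over $\CC$, and points are closed. Pullbacks and fibers of complexes are derived.

\subsection{Lines}\label{sec:lines}
The variety $F(Y)$ is smooth and irreducible of dimension four. The normal bundle $N_L$ of a line $L\subset Y$ is either $\cO(1)\oplus\cO^{2}$ or $\cO(1)^{2}\oplus\cO(-1)$. The lines of the second type form a closed subset $F_2\subset F(Y)$ of dimension at most two. See \cite[\S\S6--7]{CG} or \cite[\S\S2.1--2.2]{Huy}. We write $\cL\subset F(Y)\times Y$ for the universal line.

\subsection{The Kuznetsov component}
The category $Ku(Y)$ consists of the $A\in D^b(Y)$ with $\RHom(\cO_Y(k),A)=0$ for $k=0,1,2$. Since $\omega_Y=\cO_Y(-3)$, Serre duality gives
\begin{equation}\label{eq:orth}
\RHom(A,\cO_Y(-k))=0\qquad\text{for }A\in Ku(Y),\ k=1,2,3.
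\end{equation}
The numerical Grothendieck group of $Ku(Y)$ carries the Mukai pairing $(-,-)=-\chi(-,-)$. It contains a lattice $A_2=\langle\lambda_1,\lambda_2\rangle$ with $(\lambda_i,\lambda_i)=2$ and $(\lambda_1,\lambda_2)=-1$ \cite{AT}.

A line $L$ defines objects $F_L,P_L\in Ku(Y)$, of classes $\lambda_1$ and $\lambda_1+\lambda_2$, by an exact sequence and a nonsplit triangle:
\begin{gather}
0\to F_L\to H^0(I_L(1))\otimes\cO_Y\to\cO_Y(1)\to\cO_L(1)\to0,\label{eq:F}\\
\cO_Y(-1)[1]\to P_L\to I_L.\label{eq:P}
\end{gather}
The same constructions applied to $\cL$ give families $\cF$ and $\cP$ on $F(Y)\times Y$. In the relative version, the terms $\cO_Y$ and $\cO_Y(-1)$ are tensored with vector bundles on $F(Y)$.

Let $\pr$ be the projection to $Ku(Y)$ in the semiorthogonal decomposition
\[
D^b(Y)=\langle\cO_Y(-1),Ku(Y),\cO_Y,\cO_Y(1)\rangle .
\]
It is exact and kills $\cO_Y(-1)$, $\cO_Y$ and $\cO_Y(1)$. Hence $\pr(\cO_L(1))=F_L[2]$ and $\pr(\cO_L)=P_L[1]$. For a twisted cubic $C\subset Y$ whose span cuts out the cubic surface $\Sigma$, put $E_C=\pr(I_{C/\Sigma}(2))[-1]$. This is the object called $F'_C$ in \cite{LPZ}, and its class is $2\lambda_1+\lambda_2$.

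\subsection{Stability conditions and moduli}
The following two theorems provide the setting of Theorem~\ref{thm:intro}. We write $\phi$ for the phase.

\begin{thm}[{\cite[Theorem 1.2 and Proposition 9.10]{BLMS}}]\label{thm:BLMS}
The construction of \cite{BLMS} gives Bridgeland stability conditions $\sigma$ on $Ku(Y)$ whose central charge has the form $Z_\sigma=(\eta,-)$ with $\eta\in A_2\otimes\CC$.
\end{thm}

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{LPZ}; for $\lambda_1$ see also \cite[\S5]{MS}}]\label{thm:moduli}
The objects $F_L$, $P_L$ and $E_C$ are $\sigma$-stable, with phases independent of $L$ and $C$. Let $M_\sigma(\lambda)$ be the moduli space of stable objects of the corresponding class and phase. Then $L\mapsto F_L$ and $L\mapsto P_L$ identify $F(Y)$ with $M_\sigma(\lambda_1)$ and with $M_\sigma(\lambda_1+\lambda_2)$. The assignment $C\mapsto E_C$ induces an isomorphism from the projective variety $Z(Y)$ to $M_\sigma(2\lambda_1+\lambda_2)$.
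\end{thm}

The next lemma connects these objects with Voisin's construction.

\begin{lemma}\label{lem:triangle}
Let $L,L'$ be disjoint lines on a smooth cubic surface $\Sigma=Y\cap\PP^3$, and let $C\in|H+L-L'|$ be a twisted cubic. There is a nonsplit triangle $F_L\to E_C\to P_{L'}$, and
\begin{equation}\label{eq:phases}
\phi(F_L)<\phi(E_C)<\phi(P_{L'})<\phi(F_L)+1.
\end{equation}
\end{lemma}

\begin{proof}
We have $I_{C/\Sigma}(2)=\cO_\Sigma(H-L+L')$, which has degree zero on $L'$. So there are exact sequences
\begin{gather*}
0\to\cO_\Sigma(H-L)\to\cO_\Sigma(H)\to\cO_L(1)\to0,\\
0\to\cO_\Sigma(H-L)\to I_{C/\Sigma}(2)\to\cO_{L'}\to0.
\end{gather*}
The Koszul resolution of $\cO_\Sigma(H)$ has terms $\cO_Y(-1)$, $\cO_Y^2$, $\cO_Y(1)$, so $\pr(\cO_\Sigma(H))=0$. The first sequence now gives $\pr(\cO_\Sigma(H-L))=F_L[1]$, and the second gives the triangle. Stable objects are indecomposable, so none of its three arrows vanishes. A nonzero map between nonisomorphic stable objects strictly increases the phase, which gives \eqref{eq:phases}.
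\end{proof}

As in \cite{Chen}, the objects $F_L$ and $P_L$ are taken to lie in the heart $\cA$. By \eqref{eq:phases} this holds after rotating $\sigma$ if necessary, which affects neither of the two theorems. Any such normalization will do.

\subsection{Families and Quot functors}\label{sec:families}
A \emph{family} of objects of $\cA$ over a scheme $T$ is a perfect complex on $T\times Y$ whose fibers lie in $\cA$. The stack of stable objects is a $\mathbb G_m$-gerbe over $M_\sigma(\lambda)$; see \cite[\S4.3]{Lie} and \cite[\S21]{BLMNPS}. Explicitly:
\begin{enumerate}[(i)]
\item A family $\cE$ of stable objects of class $\lambda$ has a classifying morphism $T\to M_\sigma(\lambda)$, and universal families exist \'etale locally on $M_\sigma(\lambda)$.
\item The families with the same classifying morphism as $\cE$ are the twists $\cE\otimes\cN$ by line bundles $\cN$ on $T$. Every isomorphism $\cE\otimes\cN\cong\cE\otimes\cN'$ comes from an isomorphism $\cN\cong\cN'$.
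\end{enumerate}

\begin{dfn}
Let $\cE$ be a family over a scheme $U$. The functor $\Quot_{\cA,U}(\cE,\lambda)$ assigns to $T\to U$ the set of morphisms $\cE_T\to\cQ$ that are epimorphisms in $\cA$ on every fiber. Here $\cQ$ is a family of class $\lambda$ over $T$, and two such morphisms are identified if they differ by an isomorphism of the targets.
\end{dfn}

\section{Families of extensions}

Put $S=F(Y)\times F(Y)$, and let $f\colon S\times Y\to S$ be the projection. We pull back $\cF$ from the first factor and $\cP$ from the second, keeping their names. Let $\cL_1,\cL_2\subset S\times Y$ be the two universal lines, with inclusion $i\colon\cL_1\to S\times Y$ and $\PP^1$-bundle $\pi=f\circ i\colon\cL_1\to S$.

Write $\RHf=Rf_*R\mathcal Hom$. On perfect complexes it has perfect values and commutes with base change. In particular, it vanishes whenever $\RHom$ vanishes on every fiber.

\begin{lemma}\label{lem:W}
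The scheme $W=\cL_1\cap\cL_2$ is reduced of pure dimension six, and $Li^*I_{\cL_2}\cong I_{W/\cL_1}$.
\end{lemma}

\begin{proof}
The three local equations of $\cL_2$ cut out $W$ in the smooth ninefold $\cL_1$, so every component of $W$ has dimension at least six. If $L\notin F_2$, then $N_L$ is globally generated, so $\cL\to Y$ is smooth at each point $(L,y)$. Therefore $W=\cL\times_Y\cL$ is smooth of dimension six outside the preimage of $F_2\times F_2$. That preimage has dimension at most five. Thus $W$ is a generically smooth local complete intersection of pure dimension six, hence reduced. The three equations form a regular sequence on $\cL_1$, so $Li^*\cO_{\cL_2}=\cO_W$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $\cK=\RHf(\cF,\cP)[1]$. Then $\RHf(\cP,\cF)[1]$ is isomorphic to the derived dual $\cK^\vee$.
\end{lemma}

\begin{proof}
Let $j$ denote the inclusion $Y\subset\PP^5$ and also its product with $S$. The sheaf $j_*F_L$ is right orthogonal to $\cO,\cO(1),\cO(2)$. By Beilinson's theorem it lies in $\langle\cO(-3),\cO(-2),\cO(-1)\rangle$. Hence $\RHf(\cP,Lj^*j_*\cF)=0$ by \eqref{eq:orth}. The truncation triangle $\cF(-3)[1]\to Lj^*j_*\cF\to\cF$ and Grothendieck duality for $f$ now give
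\[
\RHf(\cP,\cF)\cong\RHf(\cP,\cF\otimes\omega_Y)[2]\cong\RHf(\cF,\cP)^\vee[-2].\qedhere
\]
\end{proof}

\begin{prop}\label{prop:ideal}
After twisting $\cF$ by a line bundle on $F(Y)$, we have $\cK\cong I_\Gamma$, the ideal sheaf of the reduced scheme $\Gamma$. Locally on $S$ it has a resolution $0\to\cO^r\to\cO^{r+1}\to I_\Gamma\to0$.
\end{prop}

\begin{proof}
By \eqref{eq:orth} and \eqref{eq:P}, we may replace $\cP$ by $I_{\cL_2}$ in the definition of $\cK$. For every line $L'$, the sheaves $I_{L'}$ and $I_{L'}(-1)$ have no cohomology. So by \eqref{eq:F} we may then replace $\cF$ by $\cO_{\cL_1}(1)[-2]$. Duality for the codimension three embedding $i$ gives
\[
\cK\cong\RHf(\cO_{\cL_1}(1),I_{\cL_2})[3]\cong R\pi_*\bigl(Li^*I_{\cL_2}\otimes\det N_{\cL_1}\otimes\cO_Y(-1)\bigr).
\]
Since $\deg N_L=1$, the line bundle $\det N_{\cL}\otimes\cO_Y(-1)$ on $\cL$ comes from $F(Y)$. We absorb it into $\cF$ once and for all. By Lemma~\ref{lem:W},
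\begin{equation}\label{eq:K}
\cK\cong R\pi_*Li^*I_{\cL_2}\cong R\pi_*I_{W/\cL_1}.
\end{equation}
Thus $\cK$ has no cohomology in negative degrees, and $\mathcal H^0(\cK)=\ker(\cO_S\to\pi_*\cO_W)$. This kernel is $I_\Gamma$, because $W$ is reduced and has image $\Gamma$.

By Lemma~\ref{lem:dual}, the $n$-th cohomology of the fiber of $\cK$ at $(L,L')$ is
\[
\Ext^{n+1}(F_L,P_{L'})\cong\Ext^{1-n}(P_{L'},F_L)^\vee.
\]
This vanishes unless $n\in\{-1,0\}$, since both objects are stable objects of $\cA$ and $\phi(F_L)<\phi(P_{L'})$. So $\cK$ is locally a complex of free modules in degrees $-1$ and $0$. Both assertions follow.
\end{proof}

\begin{dfn}
The functor $\Psi$ of \emph{nonsplit extensions} assigns to $g\colon T\to S$ the set of isomorphism classes of pairs $(\cN,\xi)$. Here $\cN$ is a line bundle on $T$, and $\xi\in\Ext^1_{T\times Y}(\cP_T,\cF_T\otimes\cN)$ is nonzero on the fiber over every point of $T$.
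\end{dfn}

\begin{prop}\label{prop:rep}
The blowup $b\colon B\to S$ represents $\Psi$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:dual} and Proposition~\ref{prop:ideal} give isomorphisms
\[
\Ext^1_{T\times Y}(\cP_T,\cF_T\otimes\cN)\cong\Hom(Lg^*I_\Gamma,\cN)=\Hom(g^*I_\Gamma,\cN),
\]
where the last pullback is the ordinary one. They commute with base change in $T$. By Nakayama's lemma, the classes that are nonzero on every fiber correspond to the surjections. So $\Psi$ is represented by $\PP(I_\Gamma)=\operatorname{Proj}\operatorname{Sym}I_\Gamma$. This scheme contains $B$ as a closed subscheme and agrees with it over $S\setminus\Gamma$. It remains to show that $\PP(I_\Gamma)$ is integral.

By \eqref{eq:K}, at a point $s=(L,L')$ we have
\[
\dim I_\Gamma\otimes k(s)=h^0(L,I_{L'}\otimes\cO_L)+h^1\bigl(L,\mathcal Tor_1(I_{L'},\cO_L)\bigr).
\]
If $L\neq L'$ meet at $y$, then $I_{L'}\otimes\cO_L\cong\cO_L(-y)\oplus k(y)^2$ and the $\mathcal Tor$ sheaf is supported at $y$, so the sum is $2$. If $L=L'$, the sum is $h^0(N_L^\vee)+h^1(\wedge^2N_L^\vee)$, which is $2$ or $3$ by \S\ref{sec:lines}. Since $\dim\Gamma\le\dim W=6$, the part of $\PP(I_\Gamma)$ over $\Gamma$ has dimension at most $\max(6+1,\,4+2)=7$.

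By the resolution in Proposition~\ref{prop:ideal}, $\PP(I_\Gamma)$ is cut out, locally over $S$, by $r$ equations in $S\times\PP^r$. So each of its components has dimension at least eight, and none lies over $\Gamma$. It is therefore an irreducible, generically reduced local complete intersection, hence integral.
\end{proof}

Let $D\subset B$ be the exceptional divisor. The universal pair corresponds to $b^*I_\Gamma\twoheadrightarrow\cO_B(-D)$, and it defines a triangle on $B\times Y$:
\begin{equation}\label{eq:univ}
\cF_B(-D)\longrightarrow\cE_B\xrightarrow{\ u\ }\cP_B\longrightarrow\cF_B(-D)[1].
\end{equation}

\section{The Voisin map}

For $A\in\cA$ define the integer $\theta(A)=([A],\lambda_2)$. On the classes $\lambda_1$, $2\lambda_1+\lambda_2$ and $\lambda_1+\lambda_2$ it takes the values $-1$, $0$ and $1$. Put $\phi_0=\phi(E_C)$.

By Theorem~\ref{thm:BLMS}, the linear form $\operatorname{Im}\bigl(Z_\sigma(-)/Z_\sigma(2\lambda_1+\lambda_2)\bigr)$ is the pairing with a vector of $A_2\otimes\mathbb R$. That vector is orthogonal to $2\lambda_1+\lambda_2$, so it is a multiple of $\lambda_2$. Evaluating on $P_L$ and using \eqref{eq:phases} shows that the multiple is positive. Consequently,
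\begin{equation}\label{eq:sign}
\theta(A)\text{ has the same sign as }\phi(A)-\phi_0\qquad\text{for all }0\neq A\in\cA.
\end{equation}

\begin{lemma}\label{lem:stab}
Let $0\to F\to E\to P\to0$ be exact in $\cA$, with $[F]=\lambda_1$ and $[P]=\lambda_1+\lambda_2$.
\begin{enumerate}[(a).]
\item If $F$ and $P$ are stable and the sequence does not split, then $E$ is semistable.
\item If $E$ is stable, then $F$ and $P$ are stable and the sequence does not split.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:sign} throughout.

(a). Let $A\subset E$, let $A'=A\cap F$, and let $A''$ be the image of $A$ in $P$. If $A'\neq0$, then $\phi(A')\le\phi(F)<\phi_0$, so $\theta(A')\le-1$. If $A''\neq P$, then $\phi(P/A'')\ge\phi(P)>\phi_0$, so $\theta(A'')=1-\theta(P/A'')\le0$. Thus $\theta(A)=\theta(A')+\theta(A'')$ can be positive only if $A'=0$ and $A''=P$. In that case $A$ would split the sequence.

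(b). If $0\neq A\subsetneq F$, then stability of $E$ gives $\theta(A)\le-1$, so $\theta(F/A)\ge0$ and $\phi(A)<\phi(F/A)$. If $0\neq A\subsetneq P$, then $P/A$ is a proper nonzero quotient of $E$, so $\theta(P/A)\ge1$. Hence $\theta(A)\le0$ and $\phi(A)<\phi(P/A)$. Finally, $E$ is indecomposable.
\end{proof}

\begin{thm}\label{thm:main}
Let $Y$ be a smooth cubic fourfold containing no plane.
\begin{enumerate}[(a).]
\item The fibers of $\cE_B$ are stable, and its classifying morphism $q\colon B\to Z(Y)$ equals $v\circ b$ as a rational map.
\item Let $\cE$ be any family of stable objects of class $2\lambda_1+\lambda_2$ over a scheme $U$. Then $\Quot_{\cA,U}(\cE,\lambda_1+\lambda_2)$ is represented by $B\times_{Z(Y)}U$, compatibly with base change in $U$. Applied to the \'etale local universal families, this says that $B$ is the relative Quot scheme over $Z(Y)$. The universal quotient is $u\colon\cE_B\to\cP_B$.
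\end{enumerate}
\end{thm}

\begin{proof}
(a). Write $E_x$ for the fiber of $\cE_B$ at $x\in B$, and $E_z$ for the stable object corresponding to $z\in Z(Y)$. Every $E_x$ is semistable by Lemma~\ref{lem:stab}(a). If $b(x)=(L,L')$ is general, then $\Ext^1(P_{L'},F_L)$ is one-dimensional, being dual to the fiber of $I_\Gamma$ at a point outside $\Gamma$. Lemma~\ref{lem:triangle} therefore gives
\begin{equation}\label{eq:generic}
E_x\cong E_{v(b(x))}\qquad\text{for general }x\in B.
\end{equation}

The set $\{(x,z):\Hom(E_z,E_x)\neq0\}$ is closed in $B\times Z(Y)$, by semicontinuity applied \'etale locally on $Z(Y)$. Its image in $B$ is closed because $Z(Y)$ is projective, and dense by \eqref{eq:generic}. So every $E_x$ receives a nonzero map from some $E_z$. A nonzero map from a stable object to a semistable object of the same phase is injective. Here the cokernel has class zero, so the map is an isomorphism. Thus every $E_x$ is stable, $q$ is defined, and \eqref{eq:generic} says that $q=v\circ b$.

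(b). Fix $T\to U$, and let $c\colon T\to Z(Y)$ classify $\cE_T$. We construct a natural bijection between quotients of $\cE_T$ and morphisms $h\colon T\to B$ with $q\circ h=c$.

Given $h$, property (ii) of \S\ref{sec:families} provides an isomorphism $\cE_T\cong h^*\cE_B\otimes\cN$, unique up to an isomorphism of the line bundle $\cN$. Composing it with $h^*u\otimes\cN$ gives a well-defined quotient of $\cE_T$.

Conversely, complete a quotient to a triangle $\cR\to\cE_T\to\cQ\to\cR[1]$. Its fibers are short exact sequences in $\cA$. By Lemma~\ref{lem:stab}(b) they do not split, and $\cR$ and $\cQ$ are families of stable objects. Their classifying morphisms give $g\colon T\to S$, and by (ii) there are line bundles $\cN,\cN'$ on $T$ with
\[
\cQ\cong\cP_T\otimes\cN,\qquad\cR\cong\cF_T\otimes\cN'\otimes\cN.
\]
The connecting map, twisted by $\cN^{-1}$, is thus an element $(\cN',\xi)$ of $\Psi(g)$. Again by (ii), this element does not depend on the choices made. By Proposition~\ref{prop:rep} it corresponds to a morphism $h\colon T\to B$.

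The triangle is then isomorphic to the pullback of \eqref{eq:univ} by $h$, twisted by $\cN$, since the connecting maps agree. Hence $q\circ h=c$, and the quotient attached to $h$ is the given one. If we start instead from $h$, the twisted pullback of \eqref{eq:univ} is a triangle completing its quotient, so the second construction returns $h$. The two constructions are therefore mutually inverse, and both commute with base change.
\end{proof}

\end{document}
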